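\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\covol}{covol}

\title[Squarefree numbers beyond the square-root barrier]{Squarefree numbers in arithmetic progressions beyond the square-root barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the squarefree integers up to $X$ in a reduced class modulo $q$ can be counted with an error $O((X/q)^{1/2-\delta})$, for moduli as large as $X^{1-\epsilon}$. This holds in every class if $q$ has no large prime factors, and in every class for all but a proportion $\epsilon$ of the moduli. For an arbitrary modulus it holds outside $O(X^{8\delta+\epsilon})$ classes. The main tool is an optimal bound for the additive energy of the inverse squares of small integers, which we deduce from Vojta's height inequality, recently proved by OpenAI.
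\end{abstract}

\maketitle

\section{Introduction}

Write $\mu$ for the M\"obius function, so that $\mu^2$ is the indicator function of the squarefree integers. For $X\geq2$ and coprime integers $a$ and $q\geq 1$, we study
$$
E(X,q,a):=\sum_{\substack{z\leq X\\ z\equiv a\bmod q}}\mu^2(z)-\frac1{\varphi(q)}\sum_{\substack{z\leq X\\(z,q)=1}}\mu^2(z).
$$
Sharpening a result of Prachar \cite{Pr}, Hooley \cite{Ho} proved that
\begin{equation}\label{hooley}
E(X,q,a)\ll (X/q)^{1/2}+q^{1/2+\kappa}.
\end{equation}
In the whole paper $\kappa$ is an arbitrarily small positive number, not always the same one. Implied constants may depend on $\kappa$ and on the other fixed parameters of a statement. A conjecture of Montgomery (see \cite{Cr,LB,Nu1}) predicts that $E(X,q,a)\ll X^\kappa(X/q)^{1/4}$ for all $q\leq X$.

The bound \eqref{hooley} gives equidistribution for $q\leq X^{2/3-\epsilon}$. Nunes \cite{Nu2} showed that $E(X,q,a)\ll X^{1-\delta}/q$ for squarefree $q\leq X^{25/36-\epsilon}$. For these moduli he thereby improved Heath-Brown's bound \cite{HB1} for the least squarefree number in a progression. Mangerel \cite{Ma} reached the exponent $196/261$ for smooth squarefree moduli.

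It has been known since Granville's work \cite{Gr} that inequalities of $abc$ type control large square factors. A proof of Vojta's conjecture has now been given in a preprint of OpenAI \cite{OV}. As we shall see in Section \ref{sec:initial}, it leads to
\begin{equation}\label{sqrt}
E(X,q,a)\ll X^{\kappa}(X/q)^{1/2}\qquad(q\leq X),
\end{equation}
and so to the exponent of distribution $1$. We take \eqref{sqrt} as our point of departure.

The exponent $1/2$ in \eqref{hooley} and \eqref{sqrt} does not come from large square factors. Sieving by $n^2$ causes a rounding error for each $n\leq(X/q)^{1/2}$, and to do better one must show that these errors cancel. Nunes \cite{Nu1} did so for prime moduli $X^\epsilon\leq q\leq X^{1/2-\epsilon}$. When $q$ is close to $X^{1-\epsilon}$, one meets exponential sums modulo $q$ with only about $X^{\epsilon/2}$ terms. Our main result goes below the square root in this range as well.

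Let $P_1(q)$ be the largest prime factor of $q$, with $P_1(1)=1$, and let $P_2(q)=P_1(q/P_1(q))$.

\begin{thm}\label{main}
For every $0<\epsilon\leq1/4$ there are $\delta>0$ and $C>0$ such that, for $X\geq2$, the inequality
\begin{equation}\label{goal}
\max_{(a,q)=1}|E(X,q,a)|\leq C\left(\frac Xq\right)^{\frac12-\delta}
\end{equation}
holds
\begin{enumerate}
\item[(i)] for every $q\leq X^{1-\epsilon}$ with $P_1(q)\leq (X/q)^{1-\epsilon}$ and $P_2(q)\leq (X/q)^{1/2-\epsilon}$;
\item[(ii)] for all but at most $\epsilon Q$ of the moduli $q\leq Q$, whenever $Q\leq X^{1-\epsilon}$.
\end{enumerate}
\end{thm}

With no condition on the factorization of $q$, we can still show that very few classes are exceptional.

\begin{thm}\label{density}
Let $0<\epsilon<1$. Uniformly for $0\leq\delta\leq1/8$ and $q\leq X^{1-\epsilon}$, we have
$$
\#\left\{a\in(\Z/q\Z)^\ast:\ |E(X,q,a)|>(X/q)^{\frac12-\delta}\right\}\ll_\epsilon X^{8\delta+\epsilon}.
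$$
\end{thm}

For comparison, Le Boudec's bound for the variance \cite{LB} allows $X^\kappa q(X/q)^{2\delta-1/2}$ exceptions when $q\geq X^{1/2}$. The following special cases of Theorem \ref{main} are immediate. For the second one, apply (ii) with smaller and smaller values of $\epsilon$.

\begin{cor}
Let $0<\epsilon\leq 1/4$.
\begin{enumerate}
\item[(a)] The bound \eqref{goal} holds for all $q\leq X^{1/2-\epsilon}$, and for all $q\leq X^{1-\epsilon}$ with $P_1(q)\leq X^{\epsilon/4}$.
\item[(b)] If $Q\leq X^{1-\epsilon}$ and $X\to\infty$, then all but $o(Q)$ moduli $q\leq Q$ satisfy
$$
\max_{(a,q)=1}|E(X,q,a)|\leq (X/q)^{1/2}\exp(-\log X/\log\log X).
$$
\end{enumerate}
\end{cor}

We do not obtain \eqref{goal} for prime moduli $q>X^{1/2}$, and our $\delta$ is far from Montgomery's $1/4$. What is missing for the remaining moduli is explained at the end of the paper.

The key inputs are two counting estimates. Let $\rad(z)$ be the product of the primes dividing $z$, and let $\bar n$ be the inverse of $n$ to the modulus at hand.

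\begin{lem}\label{radical}
For $q\leq X$, $(b,q)=1$ and $Y\geq1$ we have
$$
\#\{1\leq z\leq X:\ z\equiv b\bmod q,\ \rad(z)\leq Y\}\ll X^\kappa(1+Y/q).
$$
\end{lem}

\begin{lem}\label{energy}
Let $J_l(N,q)$ be the number of solutions of
$$
\bar n_1^2+\dots+\bar n_l^2\equiv \bar n_{l+1}^2+\dots+\bar n_{2l}^2\pmod q
$$
in positive integers $n_i\leq N$ coprime to $q$. For fixed $l\geq 1$ and all $1\leq N,q\leq X$,
$$
J_l(N,q)\ll X^\kappa\left(N^l+N^{2l}/q\right).
$$
\end{lem}

The two terms in Lemma \ref{energy} account for the diagonal solutions and for the expected main term. Congruences of this kind were studied by Karatsuba \cite{Ka} and by Bourgain and Garaev \cite{BG}. Their device of clearing denominators gives the lemma when $q>lN^{4l-2}$, whereas we need it for $N^l\geq q$. Both lemmas follow from a general principle, Proposition \ref{linear}: a system of polynomial equations has essentially no more solutions in a box than its linearization has.

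We use two recent preprints, whose proofs we have not checked. The first is \cite{OV}, and the case we need is stated as Theorem \ref{vojta}. All the results stated above from \eqref{sqrt} onwards depend on it. The second is the zero-free half-plane of \cite{OQ}, used only in Lemma \ref{small} for the moduli $q\leq X^{1/60}$ in Theorem \ref{main}. We make no claim that the constants are effective.

\section{Initial steps}\label{sec:initial}

In this section we assume Lemma \ref{radical}. Let $q\leq X$ and $(a,q)=1$, and put
$$
H=X/q,\qquad E=E(X,q,a),\qquad e(x)=e^{2\pi ix},\qquad \psi(x)=x-\lfloor x\rfloor-\tfrac12 .
$$
We insert $\mu^2(z)=\sum_{mn^2=z}\mu(n)$ in the definition of $E$ and choose $1\leq N\leq X$. If $z=mn^2\leq X$ and $n>N$, then $\rad(z)\leq X/N$. By Lemma \ref{radical} and the divisor bound, the terms with $n>N$ contribute $O(X^\kappa(1+H/N))$ to the sum over any reduced class. The same is then true for the average over the classes.

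For $n\leq N$ coprime to $q$, the number of positive integers $m\leq X/n^2$ with $m\equiv a\bar n^2\pmod q$ is
$$
\frac H{n^2}+\psi\left(-\frac{a\bar n^2}q\right)-\psi\left(\frac H{n^2}-\frac{a\bar n^2}q\right).
$$
Its average over the reduced classes $a$ is $H/n^2+O(X^\kappa/q)$. Hence
\begin{multline}\label{sawtooth}
E=\sum_{\substack{n\leq N\\(n,q)=1}}\mu(n)\left\{\psi\left(-\frac{a\bar n^2}q\right)-\psi\left(\frac H{n^2}-\frac{a\bar n^2}q\right)\right\}\\
+O\left(X^\kappa\left(1+\frac HN+\frac Nq\right)\right).
\end{multline}
The choice $N=H^{1/2}$ gives \eqref{sqrt}.

By Vaaler's theorem \cite{Va}, for $L\geq1$ there are coefficients $\alpha_h\ll1/|h|$ and $\beta_h\ll1/L$ such that
$$
\Big|\psi(x)-\sum_{1\leq|h|\leq L}\alpha_he(hx)\Big|\leq\sum_{|h|\leq L}\beta_he(hx)
$$
for all real $x$. Thus \eqref{sawtooth} yields
\begin{equation}\label{fourier}
E\ll X^\kappa\left(1+\frac HN+\frac Nq\right)+\frac NL+M(a),
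\end{equation}
where
$$
M(a)=\sum_{1\leq h\leq L}\frac1h\sum_{c\in\{1,\mu\}}\ \sum_{y\in\{0,H\}}\bigg|\sum_{\substack{n\leq N\\(n,q)=1}}c(n)\,e\left(\frac{ha\bar n^2}q-\frac{hy}{n^2}\right)\bigg|.
$$
For any integer $b$ we define
$$
S(b,q,N)=\max_{c\in\{1,\mu\}}\ \max_{t\leq N}\bigg|\sum_{\substack{n\leq t\\(n,q)=1}}c(n)\,e\left(\frac{b\bar n^2}q\right)\bigg|.
$$

\begin{lem}\label{reduction}
If $1\leq R\leq\min(H,q)^{1/2}$, then
$$
E\ll X^\kappa H^{1/2}R^{-1}+R^4\max_{1\leq h\leq R^2}S(ha,q,RH^{1/2}).
$$
\end{lem}

\begin{proof}
Take $N=RH^{1/2}$ and $L=R^2$ in \eqref{fourier}. We estimate the terms of $M(a)$ with $n\leq H^{1/2}/R$ trivially. For larger $n$ the factor $e(-hy/n^2)$ has total variation $O(hR^2)$, and we remove it by partial summation.
\end{proof}

Small moduli are better treated with multiplicative characters.

\begin{lem}\label{small}
The bound \eqref{goal} holds, with absolute $C$ and $\delta$, for $q\leq X^{1/60}$.
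\end{lem}

\begin{proof}
By \cite{OQ}, no Dirichlet $L$-function vanishes in $\Re s>7/8$. Littlewood's classical argument then gives $\sum_{n\leq t}\mu(n)\chi(n)\ll t^{7/8}(qt)^\kappa$ for every character $\chi$ modulo $q$. For non-principal $\chi$, splitting at $n=N=X^{8/17}$, we get
$$
\sum_{mn^2\leq X}\chi(m)\mu(n)\chi^2(n)\ll qN+X^\kappa\sum_{m\leq X/N^2}(X/m)^{7/16}\ll qX^{8/17+\kappa}.
$$
By orthogonality $E\ll qX^{8/17+\kappa}$. This suffices, since $\frac1{60}+\frac8{17}<\frac{59}{120}$.
\end{proof}

\section{Counting by linearization}

We need Vojta's conjecture \cite[Conjecture 3.4.3]{Vo1} only for rational points and for the real place.

\begin{thm}[see {\cite[Theorem A]{OV}}]\label{vojta}
Let $W$ be a smooth, projective, geometrically irreducible variety over $\Q$, with canonical divisor $K$. Let $D$ be a reduced simple normal crossings divisor on $W$, let $\lambda_D$ be a Weil function for $D$ at the real place, and let $A$ be an ample divisor. For every $\kappa>0$, the logarithmic heights satisfy
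$$
\lambda_D(P)+h_K(P)\leq\kappa h_A(P)+O(1)
$$
for all $P\in W(\Q)$ outside a proper Zariski closed subset of $W$.
\end{thm}

Fix $C\geq1$. A \emph{system of size $X$} consists of a list $F$ of at most $C$ polynomials in $k\leq C$ variables, together with a box
$$
\mathcal B=\{x\in\Z^k:\ |x_i|\leq B_i\},\qquad 1\leq B_i\leq X^C .
$$
The polynomials have degree at most $C$, and integer coefficients of absolute value at most $X^C$. A \emph{solution} is a point $x\in\mathcal B$ with $F(x)=0$. We write $F'(x)$ for the Jacobian matrix and put
$$
T(x)=\#\{v\in\mathcal B:\ F'(x)v=0\}.
$$

\begin{prop}\label{linear}
For $X\geq2$ and $T\geq1$, a system of size $X$ has $O_{C,\kappa}(X^\kappa T)$ solutions $x$ with $T(x)\leq T$.
\end{prop}

Several ideas in the proof have a history. Small tangent vectors serve as a substitute for derivatives in Vojta's tautological conjecture \cite{Vo2}, which is modelled on an inequality of McQuillan, and in Pasten's work \cite{Pa}. Fibred powers were used to obtain uniformity by Caporaso, Harris and Mazur \cite{CHM}. McKinnon \cite{Mc} deduced upper bounds for the number of rational points from Vojta's conjecture.

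\begin{lem}\label{tangent}
Let $Z\subset\A^m$ be a geometrically irreducible closed subvariety over $\Q$ of dimension $d\geq1$, and let $\kappa>0$. There is a dense open subset $U$ of the smooth locus of $Z$ with the following property. If $P\in U\cap\Z^m$ and $B_i\geq\max(1,|P_i|)$ for all $i$, then the lattice $\Lambda=T_PZ\cap\Z^m$ satisfies
$$
\covol(\Lambda)\ll_{Z,\kappa}(\max_i B_i)^\kappa
$$
with respect to the norm $(\sum_iv_i^2/B_i^2)^{1/2}$.
\end{lem}

\begin{proof}
Let $\overline Z$ be the closure of $Z$ in $\mathbb P^m$. Consider the union of the hyperplane at infinity and the hyperplanes $x_i=0$ for those $x_i$ which are not constant on $Z$. By Hironaka's theorem there is a projective resolution $\pi:W\to\overline Z$ on which the reduced preimage $D$ of this union has simple normal crossings. Let $D_\infty$ be the pull-back of the hyperplane at infinity.

We choose $U$ so that $\pi$ is an isomorphism over $U$, no non-constant coordinate vanishes on $U$, and $U$ avoids the exceptional set of Theorem \ref{vojta}. We may also suppose that, in a projective embedding of $W$ given by a very ample divisor $A$, the map $\pi^{-1}$ is given on $U$ by polynomials. Then $h_A(P)\ll\log(2\max B_i)$.

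Let $\tau$ be the exterior product of a basis of $\Lambda$. For $I\subset\{1,\dots,m\}$ with $|I|=d$, put $dx_I=\bigwedge_{i\in I}dx_i$. The integers $\tau_I=dx_I(\tau)$ have no common factor, since $\Lambda$ is saturated in $\Z^m$. Fix an adelic metric on the canonical bundle of $W$. Viewing $\tau$ in the dual of its fibre at $P$, we have
$$
h_K(P)=\log\|\tau\|_\infty+\sum_p\log\|\tau\|_p+O(1).
$$

Each $dx_I$ is a global section of $\mathcal O(K+jD_\infty)$ for some $j$. As $P$ is integral, the standard Weil functions of $D_\infty$ vanish at $P$ at all finite places. Hence $1=\max_I|\tau_I|_p\leq c_p\|\tau\|_p$, where the constants $c_p$ do not depend on $P$ and almost all equal $1$. It follows that
$$
\log\|\tau\|_\infty\leq h_K(P)+O(1).
$$

If $I$ contains the index of a constant coordinate, then $\tau_I=0$. Otherwise $\bigwedge_{i\in I}dx_i/x_i$ is a global section of $\mathcal O(K+D)$, and therefore
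$$
\frac{|\tau_I|}{\prod_{i\in I}|P_i|}\ll\|\tau\|_\infty\exp\lambda_D(P)\ll\exp\big(h_K(P)+\lambda_D(P)\big).
$$
Since $\covol(\Lambda)^2=\sum_I\tau_I^2\prod_{i\in I}B_i^{-2}$, the lemma follows from Theorem \ref{vojta}.
\end{proof}

Given $\sigma>0$, call a solution $x$ \emph{rigid} if $F'(x)v=0$ has no non-zero integer solution with $|v_i|\leq X^\sigma B_i$ for all $i$.

\begin{lem}\label{rigid}
A system of size $X$ has $O_{C,\sigma}(1)$ rigid solutions.
\end{lem}

\begin{proof}
Suppose that the number of rigid solutions tends to infinity along a sequence of systems. Then $X\to\infty$. After passing to a subsequence, the numbers of variables and of polynomials are constant, so that $F=F_c$ is given by a coefficient vector $c\in\Z^g$ with $g$ fixed. We may also suppose that the number of values taken by one coordinate, say $x_1$, on the rigid solutions tends to infinity. Fix an integer $s$ with $\sigma(s-g)-Cg\geq2$.

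Let $\mathcal A_j$ be the set of all points
$$
P=(c,x^{(1)},\dots,x^{(s)})\in\Z^{g+ks}
$$
made of the coefficient vector and $s$ rigid solutions of some system with index at least $j$. The Zariski closures of the $\mathcal A_j$ decrease, so they coincide for large $j$. The image of $\mathcal A_j$ under $P\mapsto(x_1^{(1)},\dots,x_1^{(s)})$ contains the $s$-th Cartesian powers of arbitrarily large sets, and so it is dense in $\A^s$. Hence the common closure has a geometrically irreducible component $Z$ of dimension at least $s$. Every $\mathcal A_j\cap Z$ is dense in $Z$. In particular $Z$ is defined over $\Q$, and the equations $F_c(x^{(i)})=0$ hold identically on it.

Apply Lemma \ref{tangent} to $Z$ with $\kappa=1/C$. The set $U$ contains points $P$ coming from systems with arbitrarily large $X$. At such a point we give the weight $X^C$ to the coordinates of $c$, and the weights $B_1,\dots,B_k$ to those of each $x^{(i)}$. Then $\covol(\Lambda)\ll X$.

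Let $\Lambda'$ be the kernel of the projection $\Lambda\to\Z^g$ to the coordinates of $c$. Its rank is at least $s-g$. A vector $(0,v^{(1)},\dots,v^{(s)})\in\Lambda'$ satisfies $F_c'(x^{(i)})v^{(i)}=0$ for all $i$. By rigidity, it is zero or has norm greater than $X^\sigma$. Minkowski's theorem gives $\covol(\Lambda')\gg X^{\sigma(s-g)}$.

The projection does not increase norms, and its image, being a subgroup of $\Z^g$, has covolume at least $X^{-Cg}$ in its span. Therefore
$$
\covol(\Lambda)\geq X^{-Cg}\covol(\Lambda')\gg X^2,
$$
which is a contradiction for large $X$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
We add a random linear congruence to make the solutions rigid. We may suppose that $T\leq\#\mathcal B$. Let $\sigma=\kappa/C$, and let $\mathcal S$ be the set of solutions with $T(x)\leq T$. For $x\in\mathcal S$ put
$$
\mathcal V(x)=\{v\in\Z^k:\ F'(x)v=0,\ |v_i|\leq X^\sigma B_i\}.
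$$
Cover the enlarged box by at most $(3X^\sigma)^k$ boxes with sides $B_i$. Two elements of $\mathcal V(x)$ in the same box differ by a vector counted by $T(x)$. Hence $\#\mathcal V(x)\leq T':=(3X^\sigma)^kT$.

Choose a prime $p$ with $2T'<p\leq4T'$. No non-zero $v\in\mathcal V(x)$ is divisible by $p$, for otherwise the $p$ vectors $jv/p$ with $1\leq j\leq p$ would lie in $\mathcal V(x)$. So, for a uniformly random $u\in\{0,\dots,p-1\}^k$, the probability that $p\mid u\cdot v$ for some non-zero $v\in\mathcal V(x)$ is at most $T'/p<1/2$. We can therefore fix $u$ so that this event fails for at least half of the $x\in\mathcal S$.

Each of these $x$ gives a rigid solution $(x,y)$ of one of the $p$ systems
$$
F(x)=0,\qquad u\cdot x=w+py\qquad(0\leq w<p),
$$
with $x\in\mathcal B$ and $|y|\leq kX^C+1$. These systems have size $X$ for a larger constant $C$. Lemma \ref{rigid} shows that $\#\mathcal S\ll p\ll X^\kappa T$.
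\end{proof}

\section{Using Proposition \ref{linear}}

\begin{proof}[Proof of Lemma \ref{radical}]
Take $0\leq b<q$ and fix a large integer $k$. Write
$$
z=w\,y_1y_2^2\cdots y_{k-1}^{k-1},
$$
where $y_j$ is the product of the primes dividing $z$ exactly $j$ times. Then $w$ is $k$-full, so it takes $O(X^{1/k})$ values. We fix $w$ and dyadic ranges $B_j/2<y_j\leq B_j$. This can be done in $O(X^{1/k+\kappa})$ ways.

Consider the equation $w\prod_jy_j^j=b+qt$ in the variables $y_j$ and $t$, with $|t|\leq X$. At a solution that we wish to count, the $y_j$ are coprime in pairs, $y=\prod_jy_j$ is at most $Y$, and $(wy,q)=1$. The linearized equation implies
$$
\sum_{j<k}jv_j\frac y{y_j}\equiv0\pmod q,
$$
and the $v_j$ determine the component corresponding to $t$. For $|v_j|\leq B_j$ the left-hand side is $O(Y)$, so it takes $O(1+Y/q)$ values. Each value determines every $jv_j$ modulo $y_j$, which leaves $O(1)$ choices for $v_j$.

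Proposition \ref{linear} thus applies with $T\ll1+Y/q$. The total count is $O(X^{1/k+\kappa}(1+Y/q))$, and $k$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Lemma \ref{energy}]
Let $x=(x_1,\dots,x_l)$ run over the tuples of positive integers $x_i\leq N$ coprime to $q$. For $0\leq\lambda<q$ consider the integer polynomial
$$
F_\lambda(x)=(x_1\cdots x_l)^2\left(x_1^{-2}+\dots+x_l^{-2}-\lambda\right).
$$
The congruence $\sum_i\bar x_i^2\equiv\lambda\pmod q$ means that $F_\lambda(x)=qt$ for an integer $t\ll X^{2l}$. At such a point
$$
\partial F_\lambda/\partial x_i\equiv-2(x_1\cdots x_l)^2\,\bar x_i^3\pmod q .
$$
So the number of solutions of the linearized equation in the box is at most
$$
T^\ast(x)=\#\Big\{v\in\Z^l:\ |v_i|\leq2N,\ \sum_iv_i\bar x_i^3\equiv0\bmod q\Big\}.
$$
By Proposition \ref{linear}, for each $x$ there are $O(X^\kappa T^\ast(x))$ tuples $x'$ with the same value of $\lambda$ and with $T^\ast(x')\leq T^\ast(x)$. By symmetry,
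\begin{equation}\label{linenergy}
J_l(N,q)\ll X^\kappa\sum_xT^\ast(x).
\end{equation}

Choose a Schwartz function $\phi\geq0$ with $\phi\geq1$ on $[-2,2]$ and with Fourier transform supported in $[-1,1]$. By Poisson summation, $\sum_v\phi(v/N)e(v\alpha)$ is $O(N)$, and it vanishes unless $\|\alpha\|\leq1/N$. Here $\|\cdot\|$ is the distance to the nearest integer. Detecting the congruence by additive characters, we obtain
\begin{equation}\label{dual}
\sum_xT^\ast(x)\ll\frac{N^l}q\sum_{b\bmod q}\nu(b)^l,
\end{equation}
where $\nu(b)$ is the number of $n\leq N$ coprime to $q$ with $\|b\bar n^3/q\|\leq1/N$.

Clearly $\nu(0)\leq N$. If $q\nmid b$, write $b/q=b'/q'$ in lowest terms, so that $q'>1$. For each $n$ counted by $\nu(b)$ there is an integer $m$ with $1\leq m\leq q'/N$ and $mn^3\equiv\pm b'\pmod{q'}$. The number $z=mn^3$ satisfies $z\leq X^3$ and $\rad(z)\leq q'$. Lemma \ref{radical} and the divisor bound give $\nu(b)\ll X^\kappa$. The lemma now follows from \eqref{linenergy} and \eqref{dual}.
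\end{proof}

\section{Exponential sums}

In this section $0<\gamma<1/2$ is fixed, and we may suppose that $X$ is large. By orthogonality and Lemma \ref{energy}, if $|c_n|\leq1$, $N\leq X$ and $q\leq\min(N^l,X)$, then
\begin{equation}\label{moment}
\sum_{b\bmod q}\bigg|\sum_{\substack{n\leq N\\(n,q)=1}}c_n\,e\left(\frac{b\bar n^2}q\right)\bigg|^{2l}\leq qJ_l(N,q)\ll X^\kappa N^{2l}.
\end{equation}
As in \cite{Ka,BG}, a bound for the energy gives a bound for bilinear forms. Here both variables may be arbitrarily small powers of the modulus.

\begin{lem}\label{bilinear}
Let $U,V,q\in[X^\gamma,X]$ and $(b,q)=1$. If $\alpha_u$ and $\beta_v$ are bounded by $1$ and supported on integers coprime to $q$, then
$$
\sum_{u\leq U}\sum_{v\leq V}\alpha_u\beta_v\,e\left(\frac{b\bar u^2\bar v^2}q\right)\ll UVX^{-\gamma^2/5}.
$$
\end{lem}

\begin{proof}
Let $l=\lceil1/\gamma\rceil\leq2/\gamma$, so that $V^l\geq q$. Each class modulo $q$ equals $b\bar u^2$ for $O(X^\kappa(1+U/q))$ values of $u\leq U$. By H\"older's inequality and \eqref{moment}, the $2l$-th power of the sum is
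$$
\ll X^\kappa U^{2l-1}(1+U/q)V^{2l}\ll X^{\kappa-\gamma}(UV)^{2l}.\qedhere
$$
\end{proof}

The next lemma does not use Theorem \ref{vojta}. It combines two standard methods: Postnikov's passage to a polynomial phase, and Heath-Brown's $q$-analogue of van der Corput's method (see \cite{HB2,Ma}). We give a proof because our moduli need not be squarefree.

\begin{lem}\label{incomplete}
There is $\delta_0=\delta_0(\gamma)>0$ with the following property. Let $N,q\in[X^\gamma,X]$ satisfy $P_1(q)\leq N^{2-\gamma}$ and $P_2(q)\leq N^{1-\gamma}$, and let $w\leq X$ be a positive multiple of $q$. Then, for $(b,q)=1$ and $t\leq N$,
$$
\sum_{\substack{n\leq t\\(n,w)=1}}e\left(\frac{b\bar n^2}q\right)\ll NX^{-\delta_0}.
$$
\end{lem}

\begin{proof}
M\"obius inversion over the primes dividing $w$ but not $q$ gives $O(X^\kappa)$ sums of the same kind with $w=q$. So we suppose that $w=q$, and we call the sum $S$. Put $k=\lceil4/\gamma\rceil$ and $\sigma=\gamma/(2k^2)$.

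\emph{Case 1: $\rad(q)\leq X^\sigma$.} Let $d=\prod_{p^j\|q}p^{\lceil j/k\rceil}$. Then $q\mid d^k$ and $d\leq q^{1/k}X^\sigma\leq N^{1/2}$. We split $S$ into progressions $n=n_0+dx$ with $(n_0,d)=1$. On each of them
$$
\bar n^2\equiv\sum_{j=0}^{k-1}(-1)^j(j+1)\bar n_0^{\,j+2}d^jx^j\pmod q .
$$
The phase is therefore a polynomial in $x$ of degree $k-1$. Its leading coefficient has reduced denominator $q_1=q/(q,kd^{k-1})$, and
$$
X^{\gamma/(2k)}/k\leq q_1\leq d\leq N^{1/2}.
$$
By Weyl's inequality, a progression with $M$ terms contributes
$$
\ll M^{1+\kappa}\left(q_1^{-1}+M^{-1}+q_1M^{1-k}\right)^{2^{2-k}}.
$$
We use this if $M>N^{1/4}$, and the trivial bound otherwise. Summing over the at most $d$ progressions proves the lemma in this case.

\emph{Case 2: $\rad(q)>X^\sigma$.} If $P_1(q)>X^\sigma$, let $q_0=P_1(q)$. Otherwise let $q_0$ be a squarefree divisor of $q$ in $(X^\sigma,X^{2\sigma}]$. In both cases $X^\sigma<q_0\leq N^{2-\gamma}$ and $P_1(q/q_0)\leq N^{1-\gamma}$. Grouping the prime factors, and allowing factors equal to $1$, we can write
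$$
q=q_0d_1\cdots d_s,\qquad d_i\leq N^{1-\gamma},\qquad s=k+1.
$$
Put $L=X^{\sigma/(2s)}$, so that $d_iL\leq N$. We apply van der Corput's inequality $s$ times, the $i$-th time with shifts $y_i=d_ih_i$, where $1\leq h_i\leq L$. This gives
\begin{equation}\label{vdc}
|S/N|^{2^s}\ll L^{-1}+N^{-1}\max_{h_1,\dots,h_s}|S_h|,
\end{equation}
where $S_h$ is the differenced sum. To describe it, let
$$
\Pi(x)=\prod_{\omega\in\{0,1\}^s}(x+\omega\cdot y),\qquad
G(x)=\frac1{y_1\cdots y_s}\sum_{\omega\in\{0,1\}^s}\frac{(-1)^{s-|\omega|}}{(x+\omega\cdot y)^2}.
$$
The last sum vanishes when one of the $y_i$ does, so $\Pi^2G$ is a polynomial in $x,y_1,\dots,y_s$ with integer coefficients. For some interval $I\subset[1,N]$ we then have
$$
S_h=\sum_{\substack{n\in I\\(\Pi(n),q)=1}}e\left(\frac{bh_1\cdots h_sG(n)}{q_0}\right).
$$

Let $p>s+2$ be a prime, and suppose that exactly $j$ of the $y_i$ are divisible by $p$. Modulo $p$, the corresponding $j$ difference quotients become derivatives. So $G$ is a non-zero constant times $\sum_{c\bmod p}g_c(x+c)^{-j-2}$, where
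$$
\sum_{c\bmod p}g_cT^c=\prod_{p\nmid y_i}(T^{y_i}-1)\quad\text{in }\mathbb F_p[T]/(T^p-1).
$$
The product vanishes at $T=1$ to order $s-j<p$, while $T^p-1=(T-1)^p$. Hence some $g_c$ is non-zero, and $G$ has a pole of order $j+2<p$ modulo $p$.

Weil's bound therefore applies at each prime $p\mid q_0$ with $p>s+2$ and $p\nmid h_1\cdots h_s$. At the other primes we use the trivial bound. By the Chinese remainder theorem, for every integer $c$,
$$
\sum_{\substack{x\bmod q_0\\(\Pi(x),q_0)=1}}e\left(\frac{bh_1\cdots h_sG(x)+cx}{q_0}\right)\ll X^\kappa q_0^{1/2}L^{s/2}.
$$
M\"obius inversion over the primes dividing $q$ but not $q_0$ splits $S_h$ into $O(X^\kappa)$ sums over progressions with moduli coprime to $q_0$. Completing each of them, we find that
$$
S_h\ll X^\kappa L^{s/2}\big(Nq_0^{-1/2}+q_0^{1/2}\big)\ll NX^{\kappa-\sigma/4}.
$$
Together with \eqref{vdc}, this proves the lemma.
\end{proof}

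\begin{lem}\label{mobius}
Under the hypotheses of Lemma \ref{incomplete}, there is $\delta_1=\delta_1(\gamma)>0$ such that, for $c=1$ and for $c=\mu$,
$$
\sum_{\substack{n\leq t\\(n,w)=1}}c(n)\,e\left(\frac{b\bar n^2}q\right)\ll NX^{-\delta_1}.
$$
\end{lem}

\begin{proof}
Only $c=\mu$ remains. We may suppose that $\delta_0\leq\gamma$. Let $W=X^{\delta_0/4}$, and let $\mu_1$ and $\mu_2$ be the restrictions of $\mu$ to $n\leq W$ and to $n>W$. Vaughan's identity reads
$$
\mu=2\mu_1-\mu_1*\mu_1*1+\mu_2*(\mu_2*1).
$$
The first term contributes $O(W)$. The second contributes $O(W^2NX^{-\delta_0})$, by Lemma \ref{incomplete}.

The third term gives a bilinear sum over $u,v>W$ with $uv\leq t$, whose coefficients are $O(X^\kappa)$. We split it into dyadic boxes and remove the condition $uv\leq t$ by Perron's formula, at the cost of a power of $\log X$. Lemma \ref{bilinear}, with $\delta_0/4$ in place of $\gamma$, then bounds it by $O(NX^{\kappa-\delta_0^2/80})$.
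\end{proof}

Our last lemma handles moduli $rp$ in which $r$ is arbitrary. By \eqref{moment}, a single modulus has few large sums. We show that all the moduli $rp$ together still have few. The way in which high moments are used is reminiscent of Chang's lemma on large spectra \cite{Ch}.

\begin{lem}\label{family}
There is $\delta_2=\delta_2(\gamma)>0$ with the following property. Let $X^\gamma\leq N\leq X$ and $1\leq r\leq X$. Then, for all but $O(X^{\gamma/2})$ primes $p\nmid r$ in $[X^\gamma,N^{1/2}]$, we have
$$
S(b,rp,N)\leq NX^{-\delta_2}\quad\text{for every $b$ not divisible by $p$.}
$$
\end{lem}

\begin{proof}
We shall choose $\delta_2\leq\gamma/2$. For each exceptional prime $p$, select $b$, $c$ and $t$ for which the inequality fails. Round $t$ down to a multiple of $NX^{-\delta_2}/4$. The sum still exceeds $NX^{-\delta_2}/2$ in absolute value, and there are now $O(X^{\delta_2})$ possibilities for $(c,t)$. Fix one of them. Let $\mathcal P$ be the corresponding set of primes, and let $P=\#\mathcal P$.

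For $p\in\mathcal P$, write $b/(rp)\equiv a_p/r+b_p/p\pmod1$, so that $p\nmid b_p$. Put $f_p(n)=e(b_p\bar n^2/p)$ if $p\nmid n$, and $f_p(n)=0$ otherwise. Let $j=\lceil8/\gamma\rceil$, and let $l\geq1/\gamma$ be an integer to be chosen. For tuples $\mathbf n$ of $2l$ positive integers $n_i\leq N$ define
$$
\Phi(\mathbf n)=\sum_{p\in\mathcal P}\ \prod_{i=1}^lf_p(n_i)\overline{f_p(n_{l+i})}.
$$
Expanding, we have
$$
\sum_{\mathbf n}|\Phi(\mathbf n)|^{2j}=\sum_{p_1,\dots,p_{2j}\in\mathcal P}\bigg|\sum_{n\leq N}\prod_{i=1}^jf_{p_i}(n)\overline{f_{p_{j+i}}(n)}\bigg|^{2l}.
$$
There are $O(P^j)$ tuples $(p_1,\dots,p_{2j})$ in which no prime occurs exactly once. For any other tuple, the inner sum is a sum of $e(b'\bar n^2/q')$ over $n$ coprime to $w=p_1\cdots p_{2j}$, where $(b',q')=1$, $q'\mid w$ and $q'\geq X^\gamma$. Lemma \ref{incomplete} applies with $X^{2j}$ and $\gamma/(2j)$ in place of $X$ and $\gamma$. It bounds this sum by $O(NX^{-\delta'})$, where $\delta'>0$ depends only on $\gamma$. We fix $l$ so large that $2l\delta'\geq j$. As $P\leq X$, we obtain
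\begin{equation}\label{Phi}
\sum_{\mathbf n}|\Phi(\mathbf n)|^{2j}\ll N^{2l}P^j.
\end{equation}

Let $\mathcal J$ be the set of tuples counted by $J_l(N,r)$. Since $N^l\geq r$, Lemma \ref{energy} gives $\#\mathcal J\ll X^\kappa N^{2l}/r$. By positivity and orthogonality,
$$
P\left(\frac{N}{2X^{\delta_2}}\right)^{2l}\leq\sum_{p\in\mathcal P}\sum_{a\bmod r}\bigg|\sum_{\substack{n\leq t\\(n,r)=1}}c(n)f_p(n)\,e\left(\frac{a\bar n^2}r\right)\bigg|^{2l}\leq r\sum_{\mathbf n\in\mathcal J}|\Phi(\mathbf n)|.
$$
By H\"older's inequality and \eqref{Phi}, the right-hand side is
$$
\ll r(\#\mathcal J)^{1-\frac1{2j}}\big(N^{2l}P^j\big)^{\frac1{2j}}\ll X^\kappa N^{2l}r^{\frac1{2j}}P^{\frac12}.
$$
Hence $P\ll X^{4l\delta_2+1/j+\kappa}$. We take $\delta_2=\gamma/(32l+8)$ and sum over $(c,t)$. The number of exceptional primes is then $O(X^{\gamma/4+\kappa})$.
\end{proof}

\section{Conclusion}

We may suppose that $X$ is large in terms of $\epsilon$. In both theorems $H=X/q\geq X^\epsilon$.

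\begin{proof}[Proof of Theorem \ref{density}]
There is nothing to prove unless $q>X^{8\delta+\epsilon}$. Let $\lambda=\epsilon^2/100$, and use \eqref{fourier} with
$$
N=L=H^{1/2+\delta}X^\lambda .
$$
Then $N\leq H$ and $N/q\leq H/N$. So the terms of \eqref{fourier} other than $M(a)$ are $O(X^{\kappa-\lambda}H^{1/2-\delta})$, and every exceptional class satisfies $M(a)\gg H^{1/2-\delta}$.

Let $l$ be the least positive integer with $N^l\geq q$. Then $H^{l/2}\leq N^l\leq qN\leq X$, and in particular $l\leq2/\epsilon$. Multiplication by $h$ on $\Z/q\Z$ has fibres of size at most $(h,q)$, and the factors $c(n)e(-hy/n^2)$ do not depend on $a$. Minkowski's inequality and \eqref{moment} give
$$
\bigg(\sum_{a\bmod q}M(a)^{2l}\bigg)^{\frac1{2l}}\ll X^\kappa N\sum_{h\leq L}\frac{(h,q)}h\ll X^\kappa N .
$$
The number of exceptional classes is therefore
$$
\ll X^\kappa\big(NH^{\delta-1/2}\big)^{2l}=X^{\kappa+2l\lambda}H^{4l\delta}\ll X^{8\delta+\epsilon}.\qedhere
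$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{small} we need only consider $q>X^{1/60}$.

(i) Let $\gamma=\min(\epsilon/2,1/100)$, and put
$$
\rho=\min(\gamma/4,\delta_1(\gamma)/6),\qquad R=X^\rho,\qquad N=RH^{1/2}.
$$
For $1\leq h\leq R^2$, write $ha/q=b/q'$ in lowest terms. Then $q'\mid q$ and $q'\geq q/R^2\geq X^\gamma$. Since $N\geq H^{1/2}$, we also have $N\geq X^\gamma$, $P_1(q')\leq N^{2-\gamma}$ and $P_2(q')\leq N^{1-\gamma}$. Lemma \ref{mobius}, with modulus $q'$ and $w=q$, gives $S(ha,q,N)\ll NR^{-6}$. By Lemma \ref{reduction},
\begin{equation}\label{final}
E\ll X^\kappa H^{1/2}R^{-1}\ll H^{1/2-\rho/2}.
\end{equation}

(ii) We may suppose that $Q>X^{1/60}$. Let $\theta=\min(\epsilon/4,1/60)$ and $0<\gamma<\theta$. By the upper bound sieve, the number of $q\leq Q$ with no prime factor in $[X^\gamma,X^\theta]$ is $O(\gamma Q/\theta)$, with an absolute constant. Fix $\gamma=\gamma(\epsilon)$ so that this number is at most $\epsilon Q/4$. We discard these moduli, the moduli $q\leq\epsilon Q/2$, and the $O(QX^{-\gamma})$ moduli divisible by the square of a prime $p\geq X^\gamma$. Now put
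$$
\rho=\min(\gamma/4,\delta_2(\gamma)/6),\qquad R=X^\rho,\qquad N=R\left(\frac{2X}{\epsilon Q}\right)^{1/2}.
$$
Each remaining modulus can be written as $q=rp$, where $p\nmid r$ is a prime in $[X^\gamma,N^{1/2}]$ and $r\leq QX^{-\gamma}$. For every $r$ we discard the exceptional primes of Lemma \ref{family}, which removes $O(QX^{-\gamma/2})$ further moduli. In all, at most $\epsilon Q$ moduli have been discarded.

For any other $q$ we have $RH^{1/2}\leq N\ll RH^{1/2}$. If $(a,q)=1$ and $1\leq h\leq R^2$, then $p\nmid ha$, because $R^2<X^\gamma$. Hence $S(ha,q,RH^{1/2})\leq NR^{-6}$, and Lemma \ref{reduction} gives \eqref{final} again.
\end{proof}

In part (i), the conditions on $P_1(q)$ and $P_2(q)$ were used only through Lemma \ref{incomplete}. A power saving for the incomplete sums $\sum_{n\leq N}e(b\bar n^2/q)$, valid for all $q$ and all $N\geq q^\gamma$ with $\gamma>0$ arbitrary, would therefore give \eqref{goal} for every $q\leq X^{1-\epsilon}$. For prime $q$ and $N\leq q^{1/2}$ we know of no such estimate.

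\end{document}
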